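\documentclass[a4paper]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\CC}{\mathcal{C}_c^\infty}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\rs}{\mathrm{rs}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
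\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{On smooth transfer for linear periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a central division algebra of index $d$ over a $p$-adic
field, and let $n=md$. C.~Zhang proved that test functions on
$\GL_{2m}(D)/(\GL_m(D)\times\GL_m(D))$ admit smooth transfers to
$\GL_{2n}/(\GL_n\times\GL_n)$. We give a short proof of this theorem.
A partial Fourier transform turns the problem into one about matrix
pencils. The singular pencils can be discarded, and the regular ones
are governed by conjugation on $\M_m(D)$. The only deep input is
Waldspurger's theorem on that conjugation action, on which the
original proof also depends.
\end{abstract}

\section{Introduction}\label{section. intro}

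\paragraph{Goal of this note}
Let $F$ be a $p$-adic field, $D$ a central division algebra of index
$d$ over $F$, and $n=md$. Put
$$G=\GL_{2m}(D),\quad H=\GL_m(D)\times\GL_m(D),$$
$$G'=\GL_{2n}(F),\quad H'=\GL_n(F)\times\GL_n(F).$$
The global counterparts of these pairs define linear periods
\cite{fj}. To follow such periods through the Jacquet--Langlands
correspondence, C.~Zhang \cite{z1} proposed a comparison of two
relative trace formulae. His main theorem is the local statement that
the comparison requires: every test function on $G/H$ has the same
regular semisimple orbital integrals as some test function on
$G'/H'$. We give a short proof of it (Theorem \ref{thm. main}), for
all $F$, $D$ and $m$.

After an elementary reduction, the question concerns pairs
$(X_1,X_2)$ in $\M_m(D)$, whose invariant is the characteristic
polynomial of $X_1X_2$. The difficulty lies at the pairs in which
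neither matrix is invertible. We take the Fourier transform in $X_1$
alone. This produces pairs $(Y_1,Y_2)$ on which $H$ acts by
simultaneous left and right multiplication, that is, pencils
$tY_2-sY_1$. Write $\N$ for the reduced norm. The proof consists of
three observations.
\begin{enumerate}
\item The singular pencils support no distribution with the relevant
equivariance, so they can be discarded.
\item A linear substitution in $(s,t)$ moves any regular pencil to
one with $Y_2$ invertible. There the problem becomes transfer for
conjugation on $\M_m(D)$. This transfer can be made to respect the
binary form $\N(tY_2-sY_1)$ itself, and not only its roots.
\item The binary form records $\N(Y_2)$. On each slice where
$|\N(Y_2)|_F$ is a nonzero constant, the partial Fourier transform
descends to the usual Fourier transform on $\M_m(D)$, which is known
to respect transfer.
\end{enumerate}

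\paragraph{Related work}
The proof in \cite{z1} uses Luna slices, induction on $m$, and an
uncertainty principle on the null-cone \cite{jr,ag}. These reduce the
theorem to the compatibility of transfer with the full Fourier
transform in $(X_1,X_2)$. That compatibility is proved by a global
trace formula argument modelled on \cite{wa}. The argument needs the
representability of Fourier transforms of orbital integrals on the
symmetric space, a limit formula for them, and a comparison of Weil
indices, all adapted from \cite{z2}. None of these steps occurs below,
and we use no result of \cite{z1} or \cite{z2} beyond identifying
their definitions with ours.

We do use Waldspurger's theorem \cite{wa} for the Lie algebra
$\M_m(D)$, recalled as Theorem \ref{thm. wa}; its proof is global. It
is already an input to the original proof: \cite[Remark 5.12]{z1}
invokes its first part, which Waldspurger deduces from the second.

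The closest work to ours in method is that of Li, Lu and Xiao
\cite{llx} on the uniqueness of twisted linear periods for $d\leq2$.
The passage to pencils by a partial Fourier transform, the use of
substitutions in $(s,t)$, and the modular obstruction on singular
pencils all appear in \cite[\S\S3--4]{llx}, where they serve to prove
a symmetry of invariant distributions. In particular, for $d\leq2$ our
Proposition \ref{prop. singular} is a case of \cite[Lemma 3.3]{llx};
we include a proof for all $d$. What we add is the application to
transfer, which rests on Propositions \ref{prop. regular} and
\ref{prop. fourier}.

Other ingredients also have precedents. Partial Fourier transforms
were used to construct transfers by Jacquet \cite{ja} and W.~Zhang
\cite{zw}, and to reverse arrows of quivers by Lusztig \cite{lu}. We
follow Sakellaridis \cite{sa} in replacing orbital integrals by
push-forwards of measures. The reduction in \S\ref{section. transfer}
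is a simple form of Harish-Chandra descent, combined with the Cayley
transform as in \cite{jr}.

\paragraph{Structure of this note}
In \S\ref{section. notation} we fix notation and recall Waldspurger's
theorem. In \S\ref{section. transfer} we state the main theorem and
deduce it from its linear version, Theorem \ref{thm. lie}. The latter
is proved in \S\ref{section. pencils}.

\section{Notation and conventions}\label{section. notation}

\paragraph{Algebras}
Put $\fa=\M_m(D)$ and $\fa'=\M_n(F)$. Every construction made for
$(m,D)$ applies to $(n,F)$. We put a prime on the resulting spaces,
but keep the same letters for maps. Let $\tr$ and $\N$ be the reduced
trace and norm, and put $|A|=|\N(A)|_F$. Let $\CP_n\simeq F^n$ be the
space of monic polynomials of degree $n$ over $F$, and let
$$\chi:\fa\to\CP_n,\qquad \chi(A)=\N(t-A),$$
be the reduced characteristic polynomial.

Fix a nontrivial additive character $\psi$ of $F$. The algebra $\fa$
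and all \'etale $F$-algebras $K$ carry the measures that are self-dual
for $\psi(\tr(xy))$, and $\CP_n$ carries the product measure $\d P$.
Left or right multiplication by $B\in\fa^\times$ multiplies $\d A$ by
$|B|^n$. We use the Haar measures $\d^\times A=|A|^{-n}\d A$ on
$\fa^\times$ and $|\N_{K/F}(a)|_F^{-1}\d a$ on $K^\times$. For
$\phi\in\CC(\fa)$ put
$$\wh\phi(B)=\int_\fa\phi(A)\psi(\tr AB)\,\d A.$$

\paragraph{Schwartz measures}
For an $F$-analytic manifold $M$, let $\CM(M)$ be the space of
compactly supported complex measures that, in local coordinates, are
locally constant multiples of Haar measure. We use three standard
facts; the last holds because a submersion is locally a projection.
\begin{enumerate}
\item[(M1)] If open sets $U_i$ cover $M$, then $\CM(M)=\sum_i\CM(U_i)$.
\item[(M2)] $\CM(M_1\times M_2)=\CM(M_1)\otimes\CM(M_2)$.
\item[(M3)] If $\pi:M_1\to M_2$ is a submersion, then $\pi(M_1)$ is
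open and $\pi_*\CM(M_1)=\CM(\pi(M_1))$.
\end{enumerate}
Given a continuous map $c:M\to\CP_n$ and an open set
$\Omega\subset\CP_n$, write $M_\Omega=c^{-1}(\Omega)$. For two such
manifolds $M$ and $M'$ we also have:
\begin{enumerate}
\item[(M4)] If $c_*\CM(M)\subset c_*\CM(M')$, then
$c_*\CM(M_\Omega)\subset c_*\CM(M'_\Omega)$.
\end{enumerate}
Indeed, suppose that $\mu\in\CM(M_\Omega)$ and $c_*\mu=c_*\mu'$. We may
restrict $\mu'$ to $M'_{\Omega_0}$, where $\Omega_0\subset\Omega$ is a
compact open set containing $c(\Supp\mu)$.

\paragraph{The adjoint action}
Let $P\in\CP_n$ be separable. The elements $A\in\fa$ with $\chi(A)=P$
form at most one conjugacy class, and the centralizer of such an
element is $F[A]^\times\simeq(F[t]/P)^\times$. For $\phi\in\CC(\fa)$
put
$$O(P,\phi)=\int_{F[A]^\times\bs\fa^\times}\phi(g^{-1}Ag)\,\d g,$$
and put $O(P,\phi)=0$ if there is no such $A$. This is a locally
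constant function of $P$, and Weyl's integration formula reads
\begin{equation}\label{eq. weyl}
\chi_*(\phi\,\d A)=|\disc P|_F^{1/2}\,O(P,\phi)\,\d P.
\end{equation}
To pass from the usual form of the formula to this one, recall that the
Cartan subalgebras of $\fa$ are its \'etale subalgebras $K$ of
dimension $n$, with Weyl group $\Aut_F(K)$. Conjugation has Jacobian
$|\disc P|_F$. On regular elements the map $\chi:K\to\CP_n$ has
Jacobian $|\disc P|_F^{1/2}$, and its nonempty fibers have
$\#\Aut_F(K)$ points.

Thus $\phi$ and $\phi'\in\CC(\fa')$ have matching orbital integrals
exactly when $\chi_*(\phi\,\d A)=\chi_*(\phi'\,\d A')$. This gives the
following form of Waldspurger's theorem.

\begin{thm}[Waldspurger]\label{thm. wa}
\leavevmode
\begin{enumerate}
\item $\chi_*\CM(\fa)\subset\chi_*\CM(\fa')$.
\item There is a constant $\gamma\neq0$ such that, for all
$\phi\in\CC(\fa)$ and $\phi'\in\CC(\fa')$,
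$$\chi_*(\phi\,\d A)=\chi_*(\phi'\,\d A')\quad\Longrightarrow\quad
\chi_*(\wh\phi\,\d A)=\gamma\,\chi_*(\wh{\phi'}\,\d A').$$
\end{enumerate}
\end{thm}

These are the results of \cite[\S1]{wa} for the group $\GL_m(D)$ and
its quasi-split inner form $\GL_n$; the second is also stated in
\cite[Theorem 4.1.3]{kv}. In this case the transfer factor is
constant, and the fundamental lemma assumed in \cite{wa} is a
tautology.

\section{Smooth transfer}\label{section. transfer}

\paragraph{Orbits}
Let $\epsilon=\diag(1_m,-1_m)$. We identify $G/H$ with
$$S=S_m=\{g\epsilon g^{-1}\epsilon:\ g\in G\}
=\{x\in G:\ (x\epsilon)^2=1,\ \tr(x\epsilon)=0\}.$$
The two sets agree because an involution of $D^{2m}$ is determined up
to conjugacy by its trace. The manifold $S$ has dimension $2n^2$. The
group $G$ acts on it by conjugating $x\epsilon$, and so $H$ acts by
conjugating $x$. For
$x=\left(\begin{smallmatrix}A&B\\C&E\end{smallmatrix}\right)$, the
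condition $(x\epsilon)^2=1$ says that $x^{-1}=\epsilon x\epsilon$, or
equivalently that
\begin{equation}\label{eq. blocks}
A^2-1=BC,\quad E^2-1=CB,\quad AB=BE,\quad CA=EC.
\end{equation}
For $x\in S$ put
$$z(x)=\tfrac12(x+x^{-1})=\diag(A,E),\qquad c(x)=\chi(A).$$
Each $x^j\epsilon$, $j\in\mathbb Z$, is conjugate by a power of $x$ to
$\epsilon$ or $x\epsilon$, so it has trace zero. Hence
$\tr A^k-\tr E^k=\tr(z(x)^k\epsilon)=0$ for all $k\geq0$, and therefore
$\chi(E)=c(x)$ too.

Let $S^\circ\subset S$ be the open set where $B$ is invertible. By
(\ref{eq. blocks}), the coordinates $(A,B)$ identify $S^\circ$ with
$\fa\times\fa^\times$, and $h=(h_1,h_2)\in H$ acts by
\begin{equation}\label{eq. chart}
(A,B)\mapsto(h_1Ah_1^{-1},\,h_1Bh_2^{-1}).
\end{equation}
Let $\CP_n^\rs$ be the set of separable $P\in\CP_n$ with
$P(1)P(-1)\neq0$. The regular semisimple elements of $S$ are those
with $c(x)\in\CP_n^\rs$, and $x\in S$ matches $y\in S'$ if $c(x)=c(y)$.
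We take this as the definition; it agrees with \cite[\S5]{z1}. By
(\ref{eq. blocks}) the fiber of $c$ over $P\in\CP_n^\rs$ lies in
$S^\circ$. By (\ref{eq. chart}) it is either empty or the orbit of a
point $(A,1)$, whose stabilizer is $F[A]^\times\simeq(F[t]/P)^\times$,
embedded diagonally. For $S'$ the fiber is never empty.

\paragraph{Statement of the theorem}
We give $H=\fa^\times\times\fa^\times$ and the stabilizers the measures
fixed in \S\ref{section. notation}.

\begin{defn}
For $f\in\CC(S)$ and $P\in\CP_n^\rs$ put
$$O(P,f)=\int_{H_x\bs H}f(h^{-1}xh)\,\d h$$
if $P=c(x)$ with $x\in S$, and $O(P,f)=0$ if there is no such $x$. A
function $f'\in\CC(S')$ is a \emph{smooth transfer} of $f$ if
$O(P,f')=O(P,f)$ for all $P\in\CP_n^\rs$.
\end{defn}

This includes the vanishing of the orbital integrals of $f'$ on the
orbits that do not come from $S$. Other Haar measures on $H$ and $H'$,
and other compatible measures on the stabilizers, only change $f'$ by
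a constant factor. The following is therefore
\cite[Theorem 5.13]{z1}.

\begin{thm}\label{thm. main}
Every $f\in\CC(S)$ has a smooth transfer $f'\in\CC(S')$.
\end{thm}

We first express transfer in terms of measures. Let $\d x$ be a
$G$-invariant measure on $S$, so that $\CM(S)=\CC(S)\,\d x$. The
element $\left(\begin{smallmatrix}1&0\\Z&1\end{smallmatrix}\right)$ of
$G$ acts on $S^\circ$ by $(A,B)\mapsto(A+BZ,B)$. These elements and
$H$ generate a group that is transitive on $S^\circ$ and preserves
$\d A\,\d^\times B$. So we may normalize $\d x$ to equal
$\d A\,\d^\times B$ on $S^\circ$.

\begin{lem}\label{lem. measures}
If $c_*(f\,\d x)=c_*(f'\,\d x')$, then $f'$ is a smooth transfer of $f$.
\end{lem}

\begin{proof}
Let $\Omega\subset\CP_n^\rs$ be compact and open. After restricting $f$
and $f'$ to $S_\Omega$ and $S'_\Omega$, we may assume that
$f\in\CC(S^\circ)$, and likewise for $f'$. Put
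$\phi(A)=\int f(A,B)\,\d^\times B$. Then $\phi\in\CC(\fa)$ and
$c_*(f\,\d x)=\chi_*(\phi\,\d A)$. Integrating first over $h_2$ in
(\ref{eq. chart}) gives $O(P,f)=O(P,\phi)$ for $P\in\Omega$. The same
holds for $f'$. By (\ref{eq. weyl}), the locally constant functions
$O(\cdot,f)$ and $O(\cdot,f')$ agree on $\Omega$.
\end{proof}

The linear analogue of $S$ is the space $\fs\simeq\fa\times\fa$ of
matrices
$X=\left(\begin{smallmatrix}0&X_1\\X_2&0\end{smallmatrix}\right)$.
Conjugation by $h\in H$ sends $(X_1,X_2)$ to
$(h_1X_1h_2^{-1},h_2X_2h_1^{-1})$. It preserves the measure
$\d X=\d X_1\,\d X_2$ and the map
$$e:\fs\to\CP_n,\qquad e(X)=\chi(X_1X_2)=\chi(X_2X_1).$$

\begin{thm}\label{thm. lie}
For every $m\geq1$ we have $e_*\CM(\fs)\subset e_*\CM(\fs')$.
\end{thm}

This is proved in \S\ref{section. pencils}.

\begin{remark}
Where $X_1$ is invertible, the coordinates $(A,B)=(X_1X_2,X_1)$ satisfy
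(\ref{eq. chart}), and $\d X=\d A\,\d^\times B$. By the proof of Lemma
\ref{lem. measures}, Theorem \ref{thm. lie} thus contains the Lie
algebra version of smooth transfer, \cite[Theorem 5.14]{z1}.
\end{remark}

\paragraph{Reduction to the linear case}
We now deduce Theorem \ref{thm. main} from Theorem \ref{thm. lie}. By
Lemma \ref{lem. measures} and (M1), it is enough to show that each
$x_0\in S$ has an open neighborhood $U$ with
$c_*\CM(U)\subset c_*\CM(S')$. Put
$$\Omega^\pm=\{P\in\CP_n:\ P(\pm1)\neq0\}.$$

\medskip\noindent\emph{Step 1: $c(x_0)$ lies in $\Omega^+$ or
$\Omega^-$.} If $e(X)\in\Omega^+$, then $1-X^2$ is invertible. The
element
$$x=(1+X)(1-X)^{-1}$$
equals $g\epsilon g^{-1}\epsilon$ for $g=1+X$, so it lies in $S$. We have
$z(x)=(1+X^2)(1-X^2)^{-1}$. Hence $c(x)=\kappa(e(X))$, where the
homeomorphism $\kappa:\Omega^+\to\Omega^-$ applies
$\lambda\mapsto(1+\lambda)/(1-\lambda)$ to the roots of a polynomial.

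Conversely, if $c(x)\in\Omega^-$, then $(1+x)^2=2x(1+z(x))$ is
invertible. The matrix $X=(x-1)(x+1)^{-1}$ satisfies
$\epsilon X\epsilon=-X$, and $1\pm X$ are invertible. So the Cayley
transform $X\mapsto x$ is an analytic isomorphism from
$\fs_{\Omega^+}$ onto $S_{\Omega^-}$.

The same is true for $S'$, with the same $\kappa$. Theorem
\ref{thm. lie} and (M4) now give
\begin{equation}\label{eq. cayley}
c_*\CM(S_\Omega)\subset c_*\CM(S'_\Omega)
\end{equation}
for every open $\Omega\subset\Omega^-$. Applying $x\mapsto-x$, which
preserves $S$ and $S'$, we get (\ref{eq. cayley}) for every open
$\Omega\subset\Omega^+$ as well.

\medskip\noindent\emph{Step 2: $c(x_0)$ vanishes at both $1$ and
$-1$.} Write $c(x_0)=P_1P_2$, where $P_1(-1)\neq0$ and $P_2$ is a power
of $t+1$. Put $n_i=\deg P_i$. Let $D^{2m}=W_1\oplus W_2$ be the
decomposition with $W_i=\ker P_i(z(x_0))$. It is stable under $x_0$ and
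$\epsilon$, because both commute with $z(x_0)$.

Since $\chi(A)=\chi(E)$, the operator $z(x_0)$ has reduced
characteristic polynomial $P_i$ on each of the two eigenspaces of
$\epsilon$ in $W_i$. Both eigenspaces therefore have $D$-dimension
$m_i=n_i/d$, and $x_0\epsilon$ has trace zero on $W_i$. It follows that
$x_0$ is $H$-conjugate to an element $x_1\oplus x_2$ with
$x_i\in S_{m_i}$ and $c(x_i)=P_i$. Here the direct sum is taken in each
of the four blocks.

Choose open neighborhoods $\Omega_i\subset\CP_{n_i}$ of $P_i$ such that
no member of $\Omega_1$ vanishes at $-1$, no member of $\Omega_2$
vanishes at $1$, and every member of $\Omega_1$ is prime to every
member of $\Omega_2$. We claim that
$$\alpha:H\times(S_{m_1})_{\Omega_1}\times(S_{m_2})_{\Omega_2}\to S,
\qquad (h,y_1,y_2)\mapsto h(y_1\oplus y_2)h^{-1},$$
is a submersion. By equivariance we may check this at $h=1$. Put
$y=y_1\oplus y_2$. Varying $y_1$ and $y_2$ gives a space of dimension
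$2n_1^2+2n_2^2$ of tangent vectors that are block diagonal for the
direct sum. The off-diagonal elements $Z$ of $\Lie H$ form a space of
dimension $4n_1n_2$, and give the off-diagonal tangent vectors
$[Z,y]$. If $[Z,y]=0$, then $Z$ commutes with $z(y_1)\oplus z(y_2)$. The
two summands have coprime characteristic polynomials, so $Z=0$. The
differential thus has rank at least $2(n_1+n_2)^2=\dim S$, which proves
the claim.

The image $U$ of $\alpha$ is an open neighborhood of $x_0$, and
$c(\alpha(h,y_1,y_2))=c(y_1)c(y_2)$. Let
$\pi:\CP_{n_1}\times\CP_{n_2}\to\CP_n$ be multiplication. By (M2) and
(M3),
$$c_*\CM(U)=\pi_*\Bigl(c_*\CM\bigl((S_{m_1})_{\Omega_1}\bigr)\otimes
c_*\CM\bigl((S_{m_2})_{\Omega_2}\bigr)\Bigr).$$
The same construction for $S'$, with the same sets $\Omega_i$, gives an
open set $U'\subset S'$ satisfying the analogous formula. Applying
(\ref{eq. cayley}) to each factor, we obtain
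$c_*\CM(U)\subset c_*\CM(U')$. This completes the reduction. \qed

\section{Matrix pencils}\label{section. pencils}

Let $V=\fa\times\fa$, with the measure $\d Y=\d Y_1\,\d Y_2$. We call
its elements pencils. To $Y=(Y_1,Y_2)$ we attach the binary form of
degree $n$
$$b(Y)(s,t)=\N(tY_2-sY_1).$$
The pencil is \emph{singular} if $b(Y)=0$, and \emph{regular}
otherwise. Let $V_\reg$ be the open set of regular pencils. For
$h\in H$ and $\Phi\in\CC(V)$ put
$$h\cdot Y=(h_2Y_1h_1^{-1},\,h_2Y_2h_1^{-1}),\qquad
\nu(h)=\frac{|h_2|^n}{|h_1|^n},\qquad
\Phi^h(Y)=\nu(h)\,\Phi(h\cdot Y).$$

\subsection{Preparations}

\paragraph{Singular pencils}
We need two classical results.

The first is the localization theorem of Bernstein and Zelevinsky
\cite[Theorems 6.9 and 6.15]{bz}. Suppose that an algebraic group acts
algebraically on a variety over $F$, and fix a smooth character of its
group of $F$-points. If no orbit of this group on the $F$-points of the
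variety carries a nonzero distribution equivariant for the character,
then neither does the set of all $F$-points.

The second is Kronecker's reduction lemma
\cite[Chapter XII, \S3, Theorem 4]{ga}. Let $Y$ be a pair of matrices
over $\bar F$ such that $(Y_1-tY_2)v(t)=0$ has a nonzero polynomial
solution, and let $r$ be the least degree of such a solution. Then,
after changing bases in the source and the target, $Y=L\oplus R$, where
$L$ is the pair of maps $\bar F^{r+1}\to\bar F^r$ that delete the first
and the last coordinate respectively. (For $r=0$ this is immediate.)

\begin{prop}\label{prop. singular}
The space $\CC(V)$ is spanned by $\CC(V_\reg)$ and the functions
$\Phi^h-\Phi$, where $\Phi\in\CC(V)$ and $h\in H$.
\end{prop}

\begin{proof}
A linear form that kills all these functions is a distribution $T$ on
the closed set of singular pencils, with $T(\Phi^h)=T(\Phi)$. We must
show that $T=0$. By localization, we may assume that $T$ is a nonzero
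distribution on a single singular orbit $H/H_Y$, and seek a
contradiction.

Compose $T$ with the surjection $\CC(H)\to\CC(H/H_Y)$ given by
integration against a left Haar measure on $H_Y$. The result is a
nonzero multiple of $\nu(h)\,\d h$. Translating on the right by
$u\in H_Y$ gives $|\det(\Ad u;\Lie H_Y)|_F=\nu(u)^{-1}$. In other words,
the algebraic character
$$\omega(u)=\det(\Ad u;\Lie H_Y)\,\bigl(\N(u_2)/\N(u_1)\bigr)^n$$
has absolute value $1$ on $H_Y$.

Now $H_Y$ is the unit group of the algebra
$$\End(Y)=\{(u_1,u_2)\in\fa\times\fa:\ u_2Y_i=Y_iu_1\text{ for }i=1,2\},$$
so it is connected as an algebraic group, with Lie algebra $\End(Y)$. A
nontrivial $F$-rational character of a connected linear group is
nontrivial on a maximal $F$-torus, hence on the split part of that
torus, and so is unbounded on $F$-points. It therefore suffices to
prove that $\omega\neq1$ over $\bar F$.

Over $\bar F$, the pencil $Y$ is a pair of $n\times n$ matrices with
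$\det(Y_1-tY_2)=0$. Write $Y=L\oplus R$ as in Kronecker's lemma. We
claim that
\begin{equation}\label{eq. hom}
\dim\Hom(Y,L)=n.
\end{equation}
A morphism $Y\to L$ consists of row vectors $\xi_0,\dots,\xi_r$ and
$\eta_1,\dots,\eta_r$ of length $n$ such that $\xi_j=\eta_jY_1$ and
$\xi_{j-1}=\eta_jY_2$ for $1\leq j\leq r$. If $r=0$, then
(\ref{eq. hom}) is clear. If $r\geq1$, eliminating the $\xi_j$ leaves
the system
$$\eta_jY_1=\eta_{j+1}Y_2\qquad(1\leq j\leq r-1)$$
of $(r-1)n$ linear equations in $rn$ unknowns. A linear relation among
these equations consists of column vectors $v_1,\dots,v_{r-1}$ with
$Y_1v_j=Y_2v_{j-1}$ for $1\leq j\leq r$, where $v_0=v_r=0$. Then
$v(t)=\sum_jv_jt^{j-1}$ solves $(Y_1-tY_2)v(t)=0$ and has degree less
than $r$, so it is zero. The equations are thus independent, and
(\ref{eq. hom}) follows.

Since $\Hom(Y,L)=\End(L)\oplus\Hom(R,L)$, we get $\dim\Hom(R,L)<n$. Let
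$u$ be the automorphism of $Y$ that acts by $\lambda\in\bar F^\times$
on $L$ and by $1$ on $R$. Then $\det u_1=\lambda^{r+1}$ and
$\det u_2=\lambda^r$, so
$$\omega(u)=\lambda^{\dim\Hom(R,L)-\dim\Hom(L,R)-n}.$$
The exponent is negative. Hence $\omega\neq1$.
\end{proof}

\paragraph{Regular pencils}
The maps $b$ on $V$ and on $V'$ take values in the same space of binary
forms.

\begin{prop}\label{prop. regular}
We have $b_*\CM(V_\reg)\subset b_*\CM(V')$.
\end{prop}

\begin{proof}
The group $\GL_2(F)$ acts on $V$ and $V'$ by taking linear combinations
of $Y_1$ and $Y_2$. Both maps $b$ intertwine this with one and the same
action on binary forms. A nonzero form is nonzero at some point of
$F^2$, so the $\GL_2(F)$-translates of $U=\fa\times\fa^\times$ cover
$V_\reg$. By (M1), it suffices to show that
$b_*\CM(U)\subset b_*\CM(U')$.

On $U$ we use the coordinates $B=Y_2^{-1}Y_1\in\fa$ and
$Y_2\in\fa^\times$. Then $b(Y)=j(\chi(B),\N(Y_2))$, where
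$j(P,a)=as^nP(t/s)$ for $P\in\CP_n$ and $a\in F^\times$. By (M2),
$$b_*\CM(U)=j_*\bigl(\chi_*\CM(\fa)\otimes\N_*\CM(\fa^\times)\bigr),$$
and likewise for $U'$. Theorem \ref{thm. wa}(1) gives
$\chi_*\CM(\fa)\subset\chi_*\CM(\fa')$, and (M3) gives
$\N_*\CM(\fa^\times)\subset\CM(F^\times)=\det_*\CM(\GL_n(F))$.
\end{proof}

\paragraph{The partial Fourier transform}
Define an isomorphism $\CF:\CC(\fs)\to\CC(V)$ by
$$\CF f(Y_1,Y_2)=\int_\fa f(X_1,Y_2)\,\psi(\tr X_1Y_1)\,\d X_1.$$
Put $f^h(X)=f(hXh^{-1})$. The substitution $X_1\mapsto h_1^{-1}X_1h_2$,
whose Jacobian is $\nu(h)$, shows that
\begin{equation}\label{eq. equivariance}
\CF(f^h)=(\CF f)^h.
\end{equation}

\begin{prop}\label{prop. fourier}
Let $f\in\CC(\fs)$ and $f'\in\CC(\fs')$, and let $\gamma$ be as in
Theorem \ref{thm. wa}. If $b_*(\CF f\,\d Y)=b_*(\CF f'\,\d Y')$, then
$e_*(f\,\d X)=\gamma\,e_*(f'\,\d X')$.
\end{prop}

\begin{proof}
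For $\rho\in|F^\times|_F$, let $f_\rho$ be the restriction of $f$ to the
open and closed set $|X_2|=\rho$, extended by zero. It lies in
$\CC(\fa\times\fa^\times)$, and $\CF f_\rho$ is the restriction of
$\CF f$ to the set $|Y_2|=\rho$. The push-forward of $f_\rho\,\d X$
under $X\mapsto X_1X_2$ is $\phi_\rho\,\d A$, where
$$\phi_\rho(A)=\rho^{-n}\int f_\rho(AX_2^{-1},X_2)\,\d X_2.$$
We have $\phi_\rho\in\CC(\fa)$ and
$$\wh{\phi_\rho}(B)=\int_\fs f_\rho(X)\,\psi(\tr X_1X_2B)\,\d X
=\int\CF f_\rho(Y_2B,Y_2)\,\d Y_2.$$
Hence the push-forward of $\CF f_\rho\,\d Y$ under
$Y\mapsto Y_2^{-1}Y_1$ is $\rho^n\,\wh{\phi_\rho}\,\d B$. Define
$f'_\rho$ and $\phi'_\rho$ in the same way.

Both $\N(Y_2)$ and $\chi(Y_2^{-1}Y_1)$ can be read off from $b(Y)$:
$$\N(Y_2)=b(Y)(0,1),\qquad
\chi(Y_2^{-1}Y_1)=\frac{b(Y)(1,t)}{b(Y)(0,1)}.$$
So we restrict the two measures in the hypothesis to the forms $\beta$
with $|\beta(0,1)|_F=\rho$, and push forward by
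$\beta\mapsto\beta(1,t)/\beta(0,1)$. After cancelling $\rho^n$, this
gives
$$\chi_*(\wh{\phi_\rho}\,\d B)=\chi_*(\wh{\phi'_\rho}\,\d B').$$
Apply Theorem \ref{thm. wa}(2) to this equality. A second Fourier
transform turns $\wh{\phi_\rho}$ into $A\mapsto\phi_\rho(-A)$, and
$A\mapsto-A$ induces the same involution of $\CP_n$ for $\fa$ and for
$\fa'$. Therefore
$\chi_*(\phi_\rho\,\d A)=\gamma\,\chi_*(\phi'_\rho\,\d A')$, that is,
$$e_*(f_\rho\,\d X)=\gamma\,e_*(f'_\rho\,\d X').$$
The set $\N(X_2)=0$ has measure zero, so $\sum_\rho f_\rho$ converges to
$f$ in $L^1$, and likewise for $f'$. Summing over $\rho$ proves the
proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm. lie}}

Let $f\in\CC(\fs)$. Since $H$ preserves $e$ and $\d X$, adding to $f$ a
function of the form $f_1^h-f_1$ does not change $e_*(f\,\d X)$. By
(\ref{eq. equivariance}) and Proposition \ref{prop. singular}, we may
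therefore assume that $\CF f\in\CC(V_\reg)$. Proposition
\ref{prop. regular} gives $\Phi'\in\CC(V')$ with
$$b_*(\CF f\,\d Y)=b_*(\Phi'\,\d Y').$$
By Proposition \ref{prop. fourier}, the function
$f'=\gamma\,\CF^{-1}\Phi'\in\CC(\fs')$ satisfies
$e_*(f\,\d X)=e_*(f'\,\d X')$. This proves Theorem \ref{thm. lie}, and
with it Theorem \ref{thm. main}. \qed

\end{document}
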